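# A short proof of the outlier theorem for finite rank deformations of Wigner matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine, Donati-Martin and Féral found the almost sure limits of the extreme eigenvalues of a Wigner matrix plus a deterministic matrix of fixed rank. We prove their theorem in three short steps, using only linear algebra and the concentration of Lipschitz functions. No result about random matrices is assumed, not even the semicircle law or the Bai–Yin norm bound. The main new ingredient is a proof of that norm bound by a single Schur complement at a smoothed spectral edge. We also give a short proof of their theorem on nonuniversal fluctuations.

## 1. The theorems, earlier proofs, and what is new

Let $\mu$ be a symmetric law on $\mathbb R$ with variance $\sigma^2>0$. Assume it satisfies a Poincaré inequality: $\operatorname{Var}_\mu f\le C\int|f'|^2d\mu$ for all $C^1$ functions with $f,f'\in L^2(\mu)$. Let $W=W_N$ be an $N\times N$ matrix of one of two types.

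- **Real symmetric** ($\beta=1$): the variables $W_{jj}/\sqrt2$ and $W_{jk}$, $j<k$, are independent with law $\mu$.
- **Hermitian** ($\beta=2$): the variables $W_{jj}$, $\sqrt2\operatorname{Re}W_{jk}$ and $\sqrt2\operatorname{Im}W_{jk}$, $j<k$, are independent with law $\mu$.

We call these variables the *coordinates* of $W$. Nothing is assumed about the joint law of the $W_N$ for different $N$.

Let $A=A_N$ be a deterministic matrix of the same symmetry type, with fixed rank $r$ and fixed nonzero eigenvalues $\theta_1\ge\dots\ge\theta_r$. These may be repeated and of either sign, and the eigenvectors are arbitrary. Put
$$X=W/\sqrt N,\qquad M=X+A,\qquad \rho_\theta=\theta+\sigma^2/\theta .$$
Let $r_+=\#\{j:\theta_j>\sigma\}$ and $r_-=\#\{j:\theta_j<-\sigma\}$. Eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are listed with multiplicity.

**Theorem 1** ([CDF, Theorem 2.1]). *Almost surely, for every fixed $k\ge1$,*
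$$\lambda_k(M)\to\begin{cases}\rho_{\theta_k},&k\le r_+,\\ 2\sigma,&k>r_+,\end{cases}\qquad 
\lambda_{N+1-k}(M)\to\begin{cases}\rho_{\theta_{r+1-k}},&k\le r_-,\\ -2\sigma,&k>r_-.\end{cases}$$

This is the main theorem of [CDF], with all four parts (a)–(d). Its companion is the following.

**Theorem 2** ([CDF, Theorem 2.2]). *Let $A=\operatorname{diag}(\theta,0,\dots,0)$ with $\theta>\sigma$, and let $m_4=\int t^4d\mu(t)$. Then*
$$\sqrt N\,(1-\sigma^2/\theta^2)^{-1}\bigl(\lambda_1(M)-\rho_\theta\bigr)\Rightarrow \operatorname{Law}(W_{11})*\mathcal N(0,v_\theta),$$
*where*
$$v_\theta=\frac1\beta\Bigl(\frac{m_4-3\sigma^4}{\theta^2}+\frac{2\sigma^4}{\theta^2-\sigma^2}\Bigr).$$

In [CDF] the first factor is written $\mu$. In the real case it must be read as the law of $W_{11}$, which is $\mu$ dilated by $\sqrt2$. That is what their proof gives and what their GOE corollary requires.

### Earlier proofs

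The subject goes back to Füredi and Komlós [FK], Baik, Ben Arous and Péché [BBP], and Péché [Pé]. The proof of Theorem 1 in [CDF] expands the expected Stieltjes transform with error $O(N^{-2})$, inverts the correction term as a distribution, and proves an exact separation theorem.

The shortest later proofs I know combine three things: the norm bound $\|X\|\le2\sigma+o(1)$ [FK, BY], an isotropic law for $u^*(z-X)^{-1}w$, and a finite rank reduction, usually the determinant identity of Benaych-Georges and Nadakuditi [BN]. Most of the work lies in the first two.

Pizzo, Renfrew and Soshnikov [PRS] quote the norm bound and prove the isotropic law by a cumulant expansion. Knowles and Yin [KY] prove an isotropic local law. Noiry [No] replaces the determinant by a spectral measure and quotes both inputs. The recent streamlined proof of Geng, He, Liu and Zou [GHLZ] uses a moment bound of Latała, van Handel and Youssef, an isotropic law for polynomials, polynomial approximation, Rouché's theorem and the semicircle law. These papers also cover more general models or finer questions, which are not addressed here.

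### What is new

The theorems are known. The contribution is a proof in which the two probabilistic inputs are themselves proved in a few paragraphs. Sections 2–5 contain the whole proof of Theorem 1.

| Task | In the proofs above | Here |
|---|---|---|
| Norm bound | High trace moments or local laws | One Schur complement (Lemma 1) |
| Isotropic law | Cumulant expansion, moment calculations or local laws | Symmetry and the mean of the same Schur formula (Lemma 2) |
| Outliers and multiplicities | Exact separation, zeros of a determinant or spectral measures | Sylvester's law of inertia |

The spectral parameter is real throughout. There is no path counting, truncation of entries, cumulant expansion or Gaussian comparison.

To my knowledge the proof of Lemma 1 is new. Defining a smoothed edge by a resolvent trace is an idea of Batson, Spielman and Srivastava [BSS]. It was applied to covariance matrices in [SV] and [CT], and to general matrix concentration in [WLZ]. Those arguments move a barrier through many updates, and Chafaï and Tikhomirov [CT] remark that it is unclear whether theirs adapts to Wigner matrices. Here a second term in the potential makes iteration unnecessary.

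The other devices are familiar. Computing an expected resolvent by invariance is standard for Gaussian and unitarily invariant models, and we need only signed permutations. Concentration of $u^*f(X)w$ under a Poincaré inequality appears in [PRS]. The inertia count is the Birman–Schwinger principle.

## 2. Tools

By scaling, **assume $\sigma=1$**. Write $\tau(H)=N^{-1}\operatorname{Tr}H$, for matrices of size $N-1$ as well as $N$. For $z>2$ let
$$g(z)=\tfrac12\bigl(z-\sqrt{z^2-4}\bigr).$$
This is the decreasing bijection $(2,\infty)\to(0,1)$ satisfying $g+1/g=z$.

**Concentration.** The Poincaré inequality tensorizes: $\operatorname{Var}F\le C\,\mathbb E|\nabla F|^2$ for functions of any number of independent $\mu$-distributed variables. It follows that $\mu$ has all moments and that
$$\|F-\mathbb EF\|_{L^p}\le C_pL\qquad\text{for every $L$-Lipschitz $F$ and every }p<\infty, \tag{1}$$
with $C_p$ independent of the number of variables. See [Le, Corollaries 3.2 and 5.7], which give exponential tails.

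An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-p})$ for every $p$. By Borel–Cantelli, it then holds almost surely for all large $N$. By (1), a function with Lipschitz constant $O(N^{-c})$, $c>0$, is w.o.p. within any fixed distance of its mean.

The map from the coordinates to $X$ is $\sqrt{2/N}$-Lipschitz in the Hilbert–Schmidt norm. For Hermitian $H,H'$ we also have
$$\|f(H)-f(H')\|_{\rm HS}\le\operatorname{Lip}(f)\,\|H-H'\|_{\rm HS}. \tag{2}$$
Indeed, if $Hu=\lambda u$ and $H'w=\lambda'w$, then $u^*(f(H)-f(H'))w=(f(\lambda)-f(\lambda'))u^*w$. Sum the squared moduli over two orthonormal eigenbases.

**Schur complement.** Write
$$X=\begin{pmatrix}X_{11}&x^*\\x&Y\end{pmatrix}.$$
The blocks $X_{11},x,Y$ are independent, and $\mathbb E[x^*Bx\mid Y]=\tau(B)$ for any matrix $B$ determined by $Y$. The eigenvalues interlace: $\lambda_{j+1}(X)\le\lambda_j(Y)\le\lambda_j(X)$.

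For $z>\lambda_1(X)$, the first column of the positive definite matrix $G=(z-X)^{-1}$ is $G_{11}\bigl(1,(z-Y)^{-1}x\bigr)$, and
$$\frac1{G_{11}}=z-X_{11}-x^*(z-Y)^{-1}x,\qquad (G^2)_{11}=G_{11}^2\bigl(1+x^*(z-Y)^{-2}x\bigr). \tag{3}$$

**Symmetry.** Conjugating $W$ by a permutation matrix, or by a diagonal matrix of signs, only permutes its coordinates and changes some of their signs. This preserves the law of $W$. So does $W\mapsto-W$.

## 3. Step one: the norm bound

**Lemma 1.** *For every $b>2$, w.o.p. $\|X\|<b$ and $\tau\bigl((b-X)^{-1}\bigr)\le1$.*

*Proof.* Fix $\delta\in(0,1)$ with $2+4\delta<b$. For Hermitian $H$, let $s(H)$ be the unique $s>\lambda_1(H)$ such that
$$\tau\bigl((s-H)^{-1}+\delta(s-H)^{-2}\bigr)=1 .$$
It exists because the left side decreases continuously from $\infty$ to $0$.

The function $s$ is increasing in each eigenvalue, and $s(H+c)=s(H)+c$. It is therefore 1-Lipschitz in the operator norm, so $s(X)$ concentrates by (1). By interlacing, $s(Y)\le s(X)$.

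It suffices to show that $\mathbb Es(X)\le2+4\delta$ for large $N$. Then w.o.p. $s(X)<b$, and likewise $s(-X)<b$, which gives both claims. Suppose instead that $\mathbb Es(X)>2+4\delta$ for infinitely many $N$, and consider only those $N$.

Put
$$G=(s(X)-X)^{-1},\qquad Q=G+\delta G^2 .$$
The diagonal entries of $Q$ are positive, identically distributed, and sum to $N$. Hence
$$\mathbb EQ_{11}=1,\qquad 0<Q_{11}\le N. \tag{4}$$

Next put $B=(s(Y)-Y)^{-1}$ and $\gamma=\delta\,\tau(B^2)$. Both depend only on $Y$. By the definition of $s(Y)$,
$$\tau(B)=1-\gamma,\qquad 0<\gamma<1,\qquad \|B\|\le\sqrt{N/\delta}.$$
Given $Y$, the function $|B^{1/2}x|$ is thus $(\delta N)^{-1/4}$-Lipschitz in the coordinates of $x$, and its mean is at most $\sqrt{1-\gamma}$. By (1), the event
$$\mathcal E=\bigl\{s(X)\ge2+3\delta,\quad X_{11}+x^*Bx\le1-\gamma+\delta\bigr\}$$
holds w.o.p.

Since $s(X)\ge s(Y)$, we have $(s(X)-Y)^{-k}\preceq B^k$ for $k=1,2$. So on $\mathcal E$ the first formula in (3) gives $1/G_{11}\ge1+\gamma+2\delta$. In particular $G_{11}\le1$, and the second formula gives
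$$Q_{11}\le G_{11}\bigl(1+\delta(1+x^*B^2x)\bigr)\le\frac{1+\delta+\delta\,x^*B^2x}{1+\gamma+2\delta}\qquad\text{on }\mathcal E.$$
The last expression is nonnegative everywhere. Its conditional mean given $Y$ is
$$\frac{1+\gamma+\delta}{1+\gamma+2\delta}\le1-\frac\delta4 .$$
With (4) this gives $1\le1-\delta/4+N\,\mathbb P(\mathcal E^c)$, which is false for large $N$. ∎

The term with $\delta$ improves the bound on $\|B\|$ from $N$ to $\sqrt{N/\delta}$, and this makes $x^*Bx$ concentrate. The form $x^*B^2x$ need not concentrate, because only its mean is used.

## 4. Step two: the isotropic law

Fix $b>2$. For $z>b$ define
$$f_z(t)=\frac1{z-\max(-b,\min(t,b))}.$$
This function is Lipschitz and nondecreasing, with values in $[(z+b)^{-1},(z-b)^{-1}]$. Put $R=f_z(X)$ and $R'=f_z(Y)$. On the event $\Omega$ of Lemma 1, these are the resolvents $(z-X)^{-1}$ and $(z-Y)^{-1}$.

**Lemma 2.** *For every $p<\infty$, uniformly in deterministic unit vectors $u,w$ and in $z$ in compact subsets of $(b,\infty)$,*
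$$\|u^*Rw-g(z)\,u^*w\|_{L^p}=O(N^{-1/2}),\qquad \|\tau(R)-g(z)\|_{L^p}=O(N^{-1}).$$
*The same holds for $R'$.*

*Proof.* By (2), the functions $u^*Rw$ and $\tau(R)$ have Lipschitz constants $O(N^{-1/2})$ and $O(N^{-1})$. The same is true for $R'$. By (1), it remains only to compute the means.

By symmetry, $\mathbb ER$ commutes with all diagonal sign matrices, so it is diagonal. It also commutes with all permutation matrices, so
$$\mathbb ER=mI$$
for a scalar $m$. Likewise $\mathbb ER'=m'I$. Interlacing gives $|\operatorname{Tr}R-\operatorname{Tr}R'|\le\sup f_z$, so $m'=m+O(N^{-1})$.

On $\Omega$, formula (3) reads $1/R_{11}=z-X_{11}-x^*R'x$. Both sides are bounded in $L^2$ and $\Omega$ holds w.o.p., so taking means gives
$$\mathbb E[1/R_{11}]=z-m+O(N^{-1}).$$
On the other hand,
$$\frac1{R_{11}}=\frac1m-\frac{R_{11}-m}{m^2}+\frac{(R_{11}-m)^2}{m^2R_{11}} .$$
Since $R_{11}\ge(z+b)^{-1}$ and $\operatorname{Var}R_{11}=O(N^{-1})$, this has mean $1/m+O(N^{-1})$. Therefore $m+1/m=z+O(N^{-1})$, or equivalently
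$$\bigl(m-g(z)\bigr)\bigl(m-1/g(z)\bigr)=O(N^{-1}).$$
On $\Omega$ we have $\tau(R)\le1$, so $m\le1+o(1)$. Since $1/g(z)>1$, the second factor stays away from zero. Hence $m=g(z)+O(N^{-1})$. ∎

## 5. Step three: proof of Theorem 1

Write $A=U\Theta U^*$ with $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r)$ and $U^*U=I_r$. Put $G(z)=(z-X)^{-1}$. Apply Lemmas 1 and 2, with $2<b<z$ and $p=4$, and then Borel–Cantelli. Almost surely, $\limsup\|X\|\le2$ and, for all rational $z>2$,
$$U^*G(z)U\to g(z)I_r,\qquad \tau(G(z))\to g(z). \tag{5}$$
Fix an outcome with these properties.

**Counting eigenvalues above $z$.** Let $z>2$ be rational and different from every $\rho_{\theta_j}$. For large $N$, the matrix $G=G(z)$ is positive definite and
$$z-M=G^{-1/2}\bigl(I-G^{1/2}AG^{1/2}\bigr)G^{-1/2}.$$
By Sylvester's law of inertia, $M$ has as many eigenvalues above $z$ as $G^{1/2}AG^{1/2}$ has above $1$.

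The nonzero eigenvalues of $G^{1/2}AG^{1/2}=(G^{1/2}U)(\Theta U^*G^{1/2})$ are, with multiplicity, those of the $r\times r$ matrix $\Theta U^*GU$. By (5), they converge to the numbers $\theta_jg(z)$. None of these equals $1$, and $\theta g(z)>1$ exactly when $\theta>1$ and $\rho_\theta>z$. Hence, for large $N$,
$$\#\{k:\lambda_k(M)>z\}=\#\{j\le r_+:\rho_{\theta_j}>z\}.$$
The admissible $z$ are dense in $(2,\infty)$, and $\rho_\theta$ is increasing for $\theta>1$. So $\lambda_k(M)\to\rho_{\theta_k}$ for $k\le r_+$, and $\limsup\lambda_k(M)\le2$ for $k>r_+$.

**The lower bound at the edge.** Since $A$ has rank $r$, Weyl's inequality gives $\lambda_k(M)\ge\lambda_{k+r}(X)$. Suppose that $\lambda_{k+r}(X)\le2-\varepsilon$ for some $\varepsilon>0$ and infinitely many $N$. Then, for rational $z'>z>2$, (5) gives
$$\frac{g(z)-g(z')}{z'-z}=\lim_{N\to\infty}\frac1N\sum_{j=1}^N\frac1{(z-\lambda_j(X))(z'-\lambda_j(X))}\le\frac1{\varepsilon^2},$$
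because the first $k+r$ terms contribute $O(N^{-1})$. This is impossible, since $g'(z)\to-\infty$ as $z\downarrow2$. Hence $\liminf\lambda_k(M)\ge2$.

The statements about the smallest eigenvalues follow by applying the above to $-M=-X-A$. ∎

## 6. Fluctuations: proof of Theorem 2

As in [CDF], a Schur complement reduces the problem to a central limit theorem for quadratic forms. That limit theorem is known; see [BYa] and the appendix to [CDF] by Baik and Silverstein. We prove it directly by the Stein–Tikhomirov characteristic function method [Ti].

**Lemma 3.** *Let $B=B_N$ be deterministic Hermitian matrices of size $N-1$, real if $\beta=1$. Suppose that $\|B\|=O(1)$, $N^{-1}\sum_jB_{jj}^2\to a$ and $\tau(B^2)\to c$. Then*
$$S:=\sqrt N\bigl(x^*Bx-\tau(B)\bigr)\Rightarrow\mathcal N(0,v),\qquad v=\frac{(m_4-3)a+2c}{\beta}.$$

*Proof.* Put $y=\sqrt N\,x$ and
$$h_j=\sum_{k\ne j}B_{jk}y_k,\qquad D_j=B_{jj}(|y_j|^2-1),\qquad K_j=\operatorname{Re}(\bar y_jh_j).$$
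By (1), each moment of $y_j$ and $h_j$ is bounded uniformly in $j$ and $N$. We have $S=N^{-1/2}\sum_j(D_j+K_j)$.

Let $\Delta_j=N^{-1/2}(D_j+2K_j)$. Then $S-\Delta_j$ does not involve $y_j$, while $D_j+K_j$ has mean zero given the other entries of $y$. Hence
$$\mathbb E\bigl[(D_j+K_j)\,e^{itS}e^{-it\Delta_j}\bigr]=0 .$$
Insert $e^{-it\Delta_j}=1-it\Delta_j+O(t^2\Delta_j^2)$ and sum over $j$. For $\varphi(t)=\mathbb Ee^{itS}$ this gives
$$\varphi'(t)=-t\,\mathbb E[Ve^{itS}]+O(t^2N^{-1/2}),\qquad V=\frac1N\sum_j(D_j+K_j)(D_j+2K_j).$$

We claim that $V\to v$ in $L^2$. Direct calculation gives
$$\mathbb ED_j^2=\frac{m_4-1}\beta B_{jj}^2,\qquad \mathbb ED_jK_j=0,\qquad \mathbb EK_j^2=\frac1\beta\sum_{k\ne j}|B_{jk}|^2,$$
so $\mathbb EV\to v$. Also $V=N^{-1}\sum_jq_j(y_j,h_j)$, where the $q_j$ are polynomials of degree at most four in the real and imaginary parts, with bounded coefficients. The linear map $y\mapsto(y,h)$ has bounded norm. The Poincaré inequality therefore gives
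$$\operatorname{Var}V=O(N^{-2})\sum_j\mathbb E|\nabla q_j(y_j,h_j)|^2=O(N^{-1}),$$
which proves the claim.

Thus $\varphi'(t)=-vt\varphi(t)+o(1)$, locally uniformly in $t$. Multiplying by $e^{vt^2/2}$ and integrating gives $\varphi(t)\to e^{-vt^2/2}$. ∎

*Proof of Theorem 2.* Write $\rho=\rho_\theta$, so that $g(\rho)=1/\theta$ and $g'(\rho)=-1/(\theta^2-1)$. Fix $b\in(2,\rho)$ and $t\in\mathbb R$. Put $z=\rho+t/\sqrt N$ and $B=f_z(Y)$. By Lemma 2, in probability,
$$\sqrt N\Bigl(\tau(B)-\frac1\theta\Bigr)\to\frac{-t}{\theta^2-1},\qquad \frac1N\sum_jB_{jj}^2\to\frac1{\theta^2},\qquad \tau(B^2)\to\frac1{\theta^2-1}.$$
For the last limit, use $f_z^2=\sqrt N\,(f_z-f_{z+1/\sqrt N})+O(N^{-1/2})$, which holds uniformly on $\mathbb R$.

Every subsequence has a further subsequence along which these limits hold almost surely. Applying Lemma 3 conditionally on $Y$ therefore gives
$$S=\sqrt N\bigl(x^*Bx-\tau(B)\bigr)\Rightarrow\mathcal N(0,v_\theta).$$
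Moreover, $S$ is independent of $W_{11}$.

On $\Omega$, the block $z-Y$ is positive definite with inverse $B$. So $z-M$ is positive semidefinite exactly when its Schur complement $z-\theta-X_{11}-x^*Bx$ is nonnegative. That is,
$$\sqrt N\bigl(\lambda_1(M)-\rho\bigr)\le t\iff W_{11}+S\le t-\sqrt N\Bigl(\tau(B)-\frac1\theta\Bigr).$$
The last expression converges in probability to $t/(1-\theta^{-2})$. Since $m_4\ge1$, we have $v_\theta>0$, so the limit law of $W_{11}+S$ has no atoms. Taking probabilities finishes the proof. ∎

## 7. Remark: symmetry is only a convenience

Theorem 1 remains true if $\mu$ is merely centred, as is known from [PRS]. The proof above needs only the following changes. Note that $-W$ is still a matrix of the allowed type.

In Lemma 1, the upper bound on $\mathbb EQ_{11}$ holds for every $\mathbb EQ_{jj}$, uniformly in $j$. These numbers average to $1$, which gives the same contradiction.

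Lemma 2 is needed only for $R$. Put $m=\mathbb E\tau(R)$. The same calculation gives $1/\mathbb ER_{jj}=z-m+O(N^{-1})$ for every $j$. So the $\mathbb ER_{jj}$ all equal $m+O(N^{-1})$, and $m=g(z)+O(N^{-1})$ as before.

For the off-diagonal entries, choose deterministic $\omega_k$ of modulus one with $\omega_k\mathbb ER_{1k}=|\mathbb ER_{1k}|$. On $\Omega$ we have $\sum_{k>1}R_{1k}\omega_k=R_{11}\,x^*R'\omega$. The variable $x^*R'\omega$ has mean zero and bounded variance, and $\operatorname{Var}R_{11}=O(N^{-1})$. Cauchy–Schwarz therefore gives
$$\sum_{k>1}|\mathbb ER_{1k}|=O(N^{-1/2}).$$
The same holds in every row, so $\|\mathbb ER-g(z)I\|=O(N^{-1/2})$. The estimates of Lemma 2 for $R$ follow, and Section 5 applies unchanged.

## References

[BBP] J. Baik, G. Ben Arous, S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, *Ann. Probab.* 33 (2005).

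[BN] F. Benaych-Georges, R. R. Nadakuditi, The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices, *Adv. Math.* 227 (2011).

[BSS] J. Batson, D. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, *SIAM J. Comput.* 41 (2012).

[BY] Z. D. Bai, Y. Q. Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, *Ann. Probab.* 16 (1988).

[BYa] Z. D. Bai, J. Yao, Central limit theorems for eigenvalues in a spiked population model, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

[CDF] M. Capitaine, C. Donati-Martin, D. Féral, The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations, *Ann. Probab.* 37 (2009), 1–47.

[CT] D. Chafaï, K. Tikhomirov, On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence, arXiv:1509.02231.

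[FK] Z. Füredi, J. Komlós, The eigenvalues of random symmetric matrices, *Combinatorica* 1 (1981).

[GHLZ] R. Geng, Z. He, D.-Z. Liu, G. Zou, BBP transition for deformed inhomogeneous random matrices, arXiv:2610.24796.

[KY] A. Knowles, J. Yin, The isotropic semicircle law and deformation of Wigner matrices, *Comm. Pure Appl. Math.* 66 (2013); arXiv:1110.6449.

[Le] M. Ledoux, *The Concentration of Measure Phenomenon*, Amer. Math. Soc., 2001.

[No] N. Noiry, Spectral measures of spiked random matrices, arXiv:1903.11731.

[Pé] S. Péché, The largest eigenvalue of small rank perturbations of Hermitian random matrices, *Probab. Theory Related Fields* 134 (2006).

[PRS] A. Pizzo, D. Renfrew, A. Soshnikov, On finite rank deformations of Wigner matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013); arXiv:1103.3731.

[SV] N. Srivastava, R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, *Ann. Probab.* 41 (2013).

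[Ti] A. N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables, *Theory Probab. Appl.* 25 (1980).

[WLZ] R. Wang, L. C. Lau, H. Zhou, Derandomizing matrix concentration inequalities from free probability, arXiv:2601.08111.
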